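# Sharp spin-fluctuation exchange bounds on superconductivity in two- and three-dimensional single-band Hubbard models

Claude

*Autonomous unpublished manuscript*

**Abstract.** To find how strongly spin fluctuations can pair electrons in the repulsive single-band Hubbard model, we optimize the self-consistent fluctuation exchange equations over all band structures at weak coupling. Above the magnetic temperature of a perfectly nested band with the same density of states, we prove that (i) the singlet eigenvalue can approach 3 in two dimensions, but tends to zero for every regular three-dimensional band, and (ii) the triplet eigenvalue has the sharp ceiling 1/2. For a density of states at most $N$, the highest $T_C$ is of order $N^{-1}e^{-c/UN}$ with $0.95<c<0.97$ for singlets, and is $N^{-1}e^{-(1+o(1))/UN}$ for triplets.

---

Pairing by repulsive interactions has been a central problem since the cuprates were discovered [1], and the fluctuation exchange approximation (FLEX) [2] is a standard microscopic approach to it. Arita, Kuroki and Aoki [3] used FLEX to search for the most favorable single-band Hubbard model. Scanning the filling and the second-neighbor hopping numerically, they found $d$-wave pairing in two dimensions (2D) to be much stronger than both $d$-wave pairing in three dimensions (3D) and triplet pairing.

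A scan cannot exclude that some other dispersion reverses this order. Two questions therefore remain. (i) Does the advantage of 2D survive when the whole dispersion is varied? (ii) How does the best triplet band compare with the best singlet band?

Earlier work on these questions concerns chosen bands or chosen susceptibilities. Monthoux and Lonzarich [4] obtained the same ranking phenomenologically, and Das Sarma [5] recently quantified the suppression of triplet pairing for an isotropic band. Kuroki and Arita [6] showed that Fermi pockets can raise the FLEX $T_C$. Second-order theory gives $T_C\sim e^{-{\rm const}/U^2}$ [7], with constants surveyed for several lattices in Ref. [8]. For nested electron and hole pockets, the parquet method gives the larger scale $e^{-{\rm const}/U}$ [9]. Rigorous bounds on $T_C$ exist when the exchanged boson is prescribed [10]. We know of no sharp bound over all dispersions when the band itself generates the pairing interaction.

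Here we obtain such bounds for FLEX and construct bands that attain them. At weak coupling and a given density of states, they turn the ranking of Ref. [3] into a theorem.

We take the Hubbard model with repulsion $U$ on the $D$-dimensional hypercubic lattice. The dispersion $\varepsilon_{\bf k}$ is any bounded, real, even function, and includes the chemical potential and the Hartree shift. Write $z=({\bf k},\omega)$, with $\omega$ a Matsubara frequency, and let $\int_k$ be the Brillouin-zone average. With $x=U\chi_0$, the particle-hole FLEX equations are

$$G^{-1}=i\omega-\varepsilon_{\bf k}-\Sigma,\qquad x({\bf q},\nu)=-UT\sum_\omega\int_kG({\bf k},\omega)G({\bf k+q},\omega+\nu),$$

$$\Sigma(z)=UT\sum_{\omega'}\int_{k'}m_n\big(x(z-z')\big)G(z'),\qquad m_n(x)=\frac{3x}{2(1-x)}+\frac{x}{2(1+x)}-x. \tag{1}$$

Solutions are understood to be even in $\bf k$ and real in imaginary time. The Éliashberg equation of Ref. [3] is

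$$\lambda\phi(z)=\int dP(z')\,K(z-z')\phi(z'),\qquad \int dP\equiv UT\sum_\omega\int_k|G|^2, \tag{2}$$

with singlet and triplet kernels

$$K_s=-m_s(x)=-\frac{x(1+2x)}{1-x^2},\qquad K_t=m_t(x)=\frac{x}{1-x^2}.$$

Let $\lambda_s$ and $\lambda_t$ be the largest eigenvalues for $\phi(-z)=\phi(z)$ and $\phi(-z)=-\phi(z)$, respectively. The bare repulsion adds $-1$ to $K_s$. Our results hold with or without this term, since it is negative semidefinite and our trial functions have zero mean.

The natural variable is the total weight $P=\int dP$. The condition $P=1$ is the BCS criterion for an attraction $-U$. Define the Stoner factor as $\alpha=\sup_{\bf q}\int d\tau\,|x({\bf q},\tau)|$, which equals $\max U\chi_0({\bf q},0)$ when $G$ has a positive spectral function. The Cauchy–Schwarz inequality gives

$$\alpha\le P.$$

Thus no band is magnetic for $P<1$, while a perfectly nested band becomes so at $P=1$.

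Bands must be compared at a fixed density of states, since otherwise narrowing a band would imitate raising $U$. Let $|\tau|\le1/2T$ and $w(\tau)=N/(N+|\tau|)$. We call a solution *admissible* if $\alpha<1$ and

$$\int_k|G({\bf k},\omega)|^2\le\min\Big(\frac{\pi N}{|\omega|},\frac2{\omega^2}\Big),\qquad |G({\bf k},\tau)|\le2,\qquad \int_k|G({\bf k},\tau)|\le4w(\tau). \tag{3}$$

By the spectral representation, (3) holds whenever the spectral function is positive and the interacting density of states per spin is at most $N$. We put

$$u=UN,\qquad \ell=\ln(2+1/NT),\qquad \eta=u+u^2\ell .$$

Summing the first bound in (3) gives $P\le u\ell+3u$. Below, $C$ denotes constants that depend only on the stated bounds for $\alpha$, $P$ and $u\ell$.

The optimal eigenvalues turn out to be

$$\Lambda_a(P)=\sup_{\Phi(P)=0}\frac{\int_0^PW_a\Phi^2dy}{\int_0^P\Phi'^2dy},\qquad W_s=\frac{1+4y+y^2}{2(1-y^2)^2},\quad W_t=\frac{1+y^2}{4(1-y^2)^2}. \tag{4}$$

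**Theorem 1.** Fix $P_*<1$. In any dimension, every admissible solution with $P\le P_*$ obeys

$$\lambda_s\le\Lambda_s(P)+C\eta,\qquad \lambda_t\le\Lambda_t(P)+C\eta .$$

For any prescribed $P<1$, each bound is attained to $O(u)$ by a 2D band. Moreover, $\Lambda_s<3$ and $\Lambda_t<1/2$, these values are the limits as $P\to1$, and $2\Lambda_t\le\Lambda_s\le6\Lambda_t$.

This covers logarithmic van Hove singularities too. There $N\propto\ell$ and $P\propto U\ell^2$, so that $\eta=O(U^{1/2})$.

**Theorem 2.** Let $T_a^{\max}$ be the supremum of the temperatures at which some band has an admissible solution with $\lambda_a\ge1$. As $u\to0$,

$$C^{-1}e^{-c/u}\le NT_s^{\max}\le Ce^{-c/u},\qquad NT_t^{\max}=e^{-(1+o(1))/u},$$

where $\Lambda_s(c)=1$ and $0.95<c<0.97$.

The last result refers to the renormalized band $\xi_{\bf k}=\varepsilon_{\bf k}+\int_{-1/2T}^{1/2T}\Sigma({\bf k},\tau)d\tau$. Call a smooth dispersion *regular* at an energy if its critical points at that energy are nondegenerate and the level surface has no flat part. The latter means that no direction is normal to the surface on a set of positive area. The nearest-neighbor simple cubic band is regular at every energy, including half filling.

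**Theorem 3.** (a) Let $D\ge3$ and $\xi=e({\bf k})-\mu$, where $\mu\to\mu_0$ and the fixed dispersion $e$ is regular at $\mu_0$. If $U\to0$ with $N$ fixed, $u\ell$ bounded and $\alpha\le\alpha_*<1$, then $\lambda_s,\lambda_t\to0$. (b) In 2D, for every $P<1$ and $\delta>0$, there is a smooth band, regular at the Fermi energy, with $\lambda_s>\Lambda_s(P)-\delta$ for small $U$.

We begin the proofs with the self energy. The device of fixing the renormalized band and solving for the bare one is taken from Ref. [11]. Let $G_0=1/(i\omega-\xi_{\bf k})$, and let a subscript 0 mark quantities built from $G_0$.

**Lemma 1.** (a) If an admissible solution has $\alpha\le\alpha_*<1$ and $\eta$ is small, then $G=G_0[1+O(\eta)]$ uniformly. (b) Let $\xi$ be bounded and even, with ${\rm vol}\{|\xi|<E\}\le2NE$ for all $E>0$. Suppose $\alpha_0\le\alpha_*$ and $u\ell\le3$. For small $u$, $\xi$ is the renormalized band of a solution that is admissible with $N$ replaced by $(1+Cu)N$.

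*Proof.* (a) By (3), $(N+|\tau|)|x({\bf q},\tau)|\le8u$. On the time circle, $N+|\tau_1+\dots+\tau_j|\le\sum_i(N+|\tau_i|)$. Hence the $j$-fold time convolution of $x$ obeys

$$(N+|\tau|)\,|x^{*j}|\le8u\,j\,\alpha^{j-1}.$$

The Taylor coefficients of $m_n$ are at most 2, so $|m_n({\bf q},\tau)|\le CUw$ and $|\Sigma({\bf k},\tau)|\le CU^2w^2$.

Define $R(\tau)=\int_\tau^{1/2T}\Sigma$ for $\tau>0$ and $R(\tau)=-\int_{-1/2T}^\tau\Sigma$ for $\tau<0$. Integration by parts gives

$$G^{-1}=i\omega[1-R({\bf k},\omega)]-\xi_{\bf k},\qquad |R({\bf k},\tau)|\le\frac{Cu^2}{N+|\tau|}. \tag{5}$$

Thus $|R({\bf k},\omega)|\le Cu^2\ell$, which proves (a).

(b) Use the norm $\|R\|=\ell\sup_{{\bf k},\tau}(N+|\tau|)|R|$. For $\|R\|\le r$, define $G$ by (5), so that

$$G=\sum_{j\ge0}R^jG_0(1+\xi G_0)^j .$$

Since $|G_0(\tau)|\le e^{-|\xi\tau|}$, the time transform of $G_0(1+\xi G_0)^j$ is at most $5^je^{-|\xi\tau|/2}$. We also have

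$$\int_ke^{-|\xi\tau|}\le3w,\qquad \int_ke^{-|\xi\tau|/2}\le5w,\qquad w*w\le4N\ell w .$$

The $j$th term is therefore at most $(10r)^j$ pointwise, and at most $5(20r)^jw$ after integration over $\bf k$. For $r\le1/120$ the last two bounds in (3) follow.

Cauchy–Schwarz gives $\alpha\le\alpha_0+Cr$. We fix $r$ so small that this is below $(1+\alpha_*)/2$. The estimates in (a) then show that (1) produces a new $R$ of norm at most $Cu^2\ell\le Cu$.

This map is analytic on the ball $\|R\|<r$. By Cauchy's estimate it is a contraction of the ball of radius $r/2$ when $u$ is small. Its fixed point is real and even in $\bf k$, and solves (1) with $\varepsilon=\xi-\int\Sigma\,d\tau$. Finally, $G=G_0[1+O(u)]$ gives the first bound in (3). ∎

Part (a) and (3) imply an estimate that we use repeatedly:

$$\int_kh_E(\xi_{\bf k})\le CN\quad(E\ge T),\qquad h_E(\xi)=\frac{E}{(E+|\xi|)^2}. \tag{6}$$

We next simplify the kernel. Let $s_{\bf p}=\pm1$ be the sign of $\xi_{\bf p}$, and for ${\bf q=k-k'}$ define

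$$\hat x(z,z')=\frac U2\int_p\frac{1-s_{\bf p}s_{\bf p+q}}{|\xi_{\bf p}|+|\xi_{\bf p+q}|+|\omega|+|\omega'|}. \tag{7}$$

**Lemma 2.** If $\alpha\le\alpha_*<1$, $P$ is bounded and $\eta$ is small, then replacing $dP$ by $dP_0$ and $x$ by $\hat x$ changes $\lambda_s$ and $\lambda_t$ by $O(\eta)$.

*Proof.* By Lemma 1, the weight changes by a factor $1+O(\eta)$, and $x-x_0=O(\eta)$ by Cauchy–Schwarz. With $f$ the Fermi function and $\Omega=\xi_{\bf p+q}-\xi_{\bf p}$,

$$x_0({\bf q},\nu)=U\int_p\frac{[f(\xi_{\bf p})-f(\xi_{\bf p+q})]\,\Omega}{\Omega^2+\nu^2}.$$

Put $\bar\nu=|\nu|+T$ and $\epsilon=\min(|\xi_{\bf p}|,|\xi_{\bf p+q}|)$. We compare the integrand with that of (7), with $\bar\nu$ in place of $|\omega|+|\omega'|$.

- For equal signs, the difference is at most $e^{-\epsilon/T}/T$.
- For opposite signs and $|\Omega|<T$, both integrands are at most $1/T$.
- Otherwise, dropping the Fermi functions costs at most $2e^{-\epsilon/T}/T$. The remaining difference is at most $4\bar\nu/(|\Omega|+\bar\nu)^2$.

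In each case the difference is at most $C[h_T(\epsilon)+h_{\bar\nu}(\epsilon)]$. By (6) it contributes $O(u)$.

Again by (6), changing $\bar\nu=|\omega-\omega'|+T$ to $|\omega|+|\omega'|$ costs at most $Cu\,|\ln[(|\omega|+|\omega'|)/\bar\nu]|$. This logarithm is integrable at $\omega'=\omega$, and decays as the ratio of the smaller to the larger frequency. Its sum against the weight $CuT/|\omega'|$ is thus $O(u)$, uniformly in $\omega$. By the Schur test this error has operator norm $O(u^2)$.

Finally, $|x|$ and $\hat x$ are at most $\alpha_*+O(\eta)$, and $m_s$, $m_t$ are Lipschitz on that range. ∎

We now work with $dP_0$ and $\hat x$, and drop the subscript on $P_0$. Insert into (7) the identity

$$\frac1{|\xi|+|\xi'|+|\omega|+|\omega'|}=\int_0^\infty dt\,e^{-t(|\xi|+|\omega|)}e^{-t(|\xi'|+|\omega'|)} .$$

This gives $\hat x=(A-B)/2$, where $A$ and $B$ come from the terms $1$ and $s_{\bf p}s_{\bf p+q}$. Both are Gram kernels in $(z,z')$, hence positive semidefinite. So is

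$$Y(\omega,\omega')=U\int_p\frac1{2|\xi_{\bf p}|+|\omega|+|\omega'|},$$

and Cauchy–Schwarz gives $0\le\hat x\le A\le Y$ pointwise.

Let $y(\omega)$ be the weight of all states with frequency at least $|\omega|$ in modulus. Put $E=\max(|\omega|,|\omega'|)$. Both $T\sum_{|\omega''|\ge E}(\omega''^2+\xi^2)^{-1}$ and the integrand of $Y$ equal $(2|\xi|+E)^{-1}+O(h_E)$. Therefore

$$Y=\min\{y(\omega),y(\omega')\}+O(u).$$

Let $M_a$ be the operator with kernel $m_a(\min(y,y'))$ on $L^2[0,P]$. The weights $g_n=O(u)$ of the frequency pairs $\pm\omega_n$ divide $[0,P]$ into consecutive intervals. For $F\ge0$, let $F_n$ be the integral of $F\,dP$ over the $n$th pair. Testing $M_a$ on the step function $F_n/g_n$ gives

$$\langle F,m_a(Y)F\rangle\le(\|M_a\|+Cu)\sum_nF_n^2/g_n. \tag{8}$$

The last sum is at most $\|F\|^2$. It is at most $\|F\|^2/2$ if $F$ is supported on at most half of each weight $g_n$.

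Consider first singlet pairing. Split a real gap function into its positive and negative parts, $\phi=\phi_+-\phi_-$. Since $m_s$ has nonnegative Taylor coefficients, $m_s(Y)$ is positive semidefinite by the Schur product theorem. Hence

$$\begin{aligned}-\langle\phi,m_s(\hat x)\phi\rangle&\le2\langle\phi_+,m_s(Y)\phi_-\rangle\\&=\tfrac12\langle|\phi|,m_s(Y)|\phi|\rangle-\tfrac12\langle\phi,m_s(Y)\phi\rangle\\&\le\tfrac12(\|M_s\|+Cu)\|\phi\|^2 .\end{aligned}\tag{9}$$

For triplet pairing, $\phi_-(z)=\phi_+(-z)$. So $\phi_+$ has half the squared norm and occupies at most half of each $g_n$. Also $m_t(\hat x)\le(A-B)/[2(1-Y^2)]$ pointwise, and $B/(1-Y^2)$ is positive semidefinite. Hence

$$\begin{aligned}\langle\phi,m_t(\hat x)\phi\rangle&\le2\langle\phi_+,m_t(\hat x)\phi_+\rangle\le\Big\langle\phi_+,\frac{A}{1-Y^2}\phi_+\Big\rangle\\&\le\langle\phi_+,m_t(Y)\phi_+\rangle\le\tfrac14(\|M_t\|+Cu)\|\phi\|^2 .\end{aligned}\tag{10}$$

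The triplet thus loses a factor of two in addition to the familiar spin factor of three. Physically, it needs strong scattering among states where the gap has the same sign. Nesting connects electrons to holes, and three states cannot all be nested with one another.

To evaluate the norms, set $\Phi(y)=\int_y^P\psi$. Then $\langle\psi,M_a\psi\rangle=\int_0^Pm_a'\Phi^2dy$. Since $m_s'/2=W_s$ and $m_t'/4=W_t$, (9) and (10) are the upper bounds of Theorem 1. Rescaling $y$ shows that $\Lambda_a$ is locally Lipschitz and that $\Lambda_a(P)/P$ increases with $P$. Reductions of this kind in a logarithmic variable are familiar from quantum-critical pairing [12].

The substitution $y=\tanh\zeta$, $\Phi=\chi/\cosh\zeta$, which proves Hardy's inequality, turns (4) into

$$\Lambda_a=\sup\frac{\int b_a\chi^2d\zeta}{\int(\chi'^2+\chi^2)d\zeta},\qquad b_s=\frac{1+4y+y^2}2,\quad b_t=\frac{1+y^2}4 .$$

We have $b_s<3$, $b_t<1/2$ and $2b_t\le b_s\le6b_t$. As $P\to1$, slowly varying $\chi$ supported at large $\zeta$ approach the values 3 and 1/2.

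The number $c$ is the first zero of the solution of $\Phi''+W_s\Phi=0$ with $\Phi'(0)=0$. Put $v=-\ln(1-y)$ and $\Phi=e^{-v/2}\psi(v)$. Then

$$\psi''+(\gamma-\tfrac14)\psi=0,\qquad \frac{\psi'(0)}{\psi(0)}=\frac12,\qquad \gamma=\frac34-\frac14\Big(\frac{1-y}{1+y}\Big)^2 .$$

Sturm comparison with $\gamma=3/4$ places the zero at $v\ge\sqrt2(\pi-\arctan\sqrt2)>3.09$. Comparison with $\gamma=1/2$ for $y<1/3$ and $\gamma=11/16$ beyond gives

$$v\le\ln\tfrac32+\tfrac4{\sqrt7}\Big[\tfrac\pi2+\arctan\Big(\tfrac2{\sqrt7}\tan\big(\tfrac\pi4-\tfrac12\ln\tfrac32\big)\Big)\Big]<3.48 .$$

Hence $0.95<c<0.97$.

We turn to the 2D bands that attain the bounds. They use nested pockets, as in Refs. [6,9]. A pocket is a disc or half disc of radius $1/2$. At offset $\bf p$ from its center we set $|\xi|=\epsilon({\bf p})\equiv p^2/4\pi N$. Outside the pockets we set $\xi=1/2N$.

- **Singlet band.** Take discs at $(\pi,0)$ and $(0,\pi)$, with $\xi=\sigma({\bf p})\epsilon({\bf p})$ and $\xi=-\sigma({\bf p})\epsilon({\bf p})$ respectively, and let ${\bf Q}=(\pi,\pi)$. The trial gap has opposite signs on the two discs. For $\sigma={\rm sgn}(p_x^2-p_y^2)$, the band has square symmetry and this gap is $d_{x^2-y^2}$. For $\sigma=1$, the pockets are ordinary electron and hole band edges.
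- **Triplet band.** Take the half discs $p_x>0$ at $(\pi/2,0)$ and $(\pi/2,\pi)$, with $\xi=\epsilon$ and $\xi=-\epsilon$ respectively. Add their images under ${\bf k}\to-{\bf k}$, and let ${\bf Q}=(0,\pi)$. The trial gap has the sign of $k_x$.

In both cases ${\rm vol}\{|\xi|<E\}\le2NE$, with equality below $E_0=1/16\pi N$. Hence $P=u\ell+O(u)$ and $y(\omega)=u\max\{\ln(E_0/|\omega|),0\}+O(u)$. Lemma 1(b) supplies the self-consistent solution for any $P<1$.

For two pocket states whose offsets differ by $\bf d$, we claim that

$$\begin{aligned}\hat x&\ge u\ln\frac{E_0}{\epsilon({\bf d})+|\omega|+|\omega'|}-Cu&&\text{if the centers differ by }{\bf Q},\\ \hat x&\le Cu&&\text{otherwise.}\end{aligned}\tag{11}$$

To see this, note that the part of (7) in which either momentum lies outside the pockets is at most $2u$. In the remaining part the two offsets are $\bf p$ and $\bf p+d$. The region $p\le2d$ has area $O(d^2)$ and denominator at least $\epsilon({\bf d}/2)$, so it contributes $O(u)$.

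For $p>2d$ we have $\epsilon({\bf p+d})=\epsilon({\bf p})[1+O(d/p)]$. Moreover, $\bf p+d$ lies in the same angular sector as $\bf p$, except on a fraction $O(d/p)$ of the directions. Both corrections integrate to $O(u)$.

Apart from these corrections, if the centers do not differ by $\bf Q$, then either the signs agree or the translated point misses the half disc. If they do differ by $\bf Q$, the signs are opposite. The region $2d<p<1/4$ then gives $2u\int d\epsilon/(2\epsilon+|\omega|+|\omega'|)$, which proves (11).

Since $\epsilon({\bf d})\le2|\xi_{\bf k}|+2|\xi_{\bf k'}|$, the first line of (11) implies

$$\hat x\ge\min(y,y')-Cu[1+L(z)+L(z')],\qquad L=\ln(1+|\xi/\omega|),$$

where $\int L\,dP=O(1)$. Choose $\phi=\pm\psi(y(\omega))$ on the pockets, with $\psi\ge0$ the top eigenfunction of $M_a$. The pockets have equal weights, and the rest of the zone has weight $O(u)$.

In the singlet band, one half of the ordered pairs of pockets differ by $\bf Q$, and they have opposite gap signs. In the triplet band, one quarter do, and they have equal signs. The Rayleigh quotients are therefore at least $\|M_s\|/2-Cu$ and $\|M_t\|/4-Cu$. This completes Theorem 1.

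For Theorem 2, recall that $P\le u\ell+3u$ and that $\Lambda_s(P)/P$ increases. Thus $\lambda_s<1$ for every band when $u\ell\le c-Cu$. The singlet band, built with $N/(1+Cu)$ in place of $N$, has $\lambda_s>1$ at $u\ell=c+C'u$ for a sufficiently large constant $C'$. This gives $T_s^{\max}$. Likewise, for any fixed $\delta>0$ and small $u$, every band has $\lambda_t<1$ when $u\ell\le1-\delta$.

To reach $\lambda_t=1$, we stop the nesting just before the magnetic instability. Fix a small $\delta$, put $a=1-\delta$, and define $E_1$ by $u\ln(E_0/E_1)=a$. In the triplet band, replace $\xi$ by $|\xi|$ wherever $|\xi|<E_1$.

Opposite signs now require $|\xi_{\bf p}|+|\xi_{\bf p+q}|\ge E_1$. By (6) and Cauchy–Schwarz,

$$\alpha_0\le U\int_p\frac1{2|\xi_{\bf p}|+E_1}+O(u)=a+O(u).$$

Both lemmas therefore apply even for $P>1$. The modified region contributes $O(u)$ to (7), so the preceding estimates hold with $\min(y,y',a)$ in place of $\min(y,y')$. Take $P=a+13\delta$, and let $\psi$ be the indicator of $y>a$. Since $m_t(a)\ge1/(3\delta)$,

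$$\lambda_t\ge\tfrac14m_t(a)\cdot13\delta-O(u)\ge\tfrac{13}{12}-O(u).$$

This exceeds 1 at $u\ell=1+12\delta+O(u)$, which completes Theorem 2.

We finally compare 2D with 3D. For Theorem 3(b), take the singlet band with $\sigma=1$ and smooth its jumps radially within thin rings. Choose the interpolation so steep that the rings satisfy ${\rm vol}\{|\xi|<E\}\le2\delta'NE$. The Fermi set then consists of two nondegenerate extrema and one circle, so the band is regular. The rings have weight $O(\delta')+o(1)$. By Cauchy–Schwarz they change $\hat x$, and hence the Rayleigh quotient, by $O(\sqrt{\delta'})+o(1)$. Taking $\delta'$ small proves (b).

For (a), let $d\pi=U\,d^Dk/[(2\pi)^D(2|\xi|+T)]$. This measure has bounded mass and dominates the momentum marginal of $dP$ up to a constant. Since $m_a(\hat x)\le C\hat x\le C$, the Hilbert–Schmidt bound and Lemma 2 give

$$\lambda_a^2\le C\iint\hat x\,d\pi\,d\pi+o(1),$$

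with $\hat x$ evaluated at the lowest frequencies. The denominator in (7) is at least $(2|\xi_{\bf p}|+T)^{1/2}(2|\xi_{\bf p+q}|+T)^{1/2}$. Splitting the integral at $|\xi_{\bf p+q}|=\delta$ and applying Cauchy–Schwarz yields

$$\iint\hat x\,d\pi\,d\pi\le C\sqrt{U/\delta}+C\Big[\pi^{\otimes3}\{|\xi_{\bf p+k-k'}|\le\delta\}\Big]^{1/2}. \tag{12}$$

The dimension enters at this point. Let $\rho_E=\delta(e({\bf k})-E)\,d^Dk$. Its mass within distance $r$ of a nondegenerate critical point is $O(r^{D-2})$, uniformly in $E$. For $D\ge3$, therefore, $\rho_E$ is weakly continuous at $\mu_0$ and does not charge critical points. Every weak limit of $\pi$ is then a multiple of $\rho_{\mu_0}$.

Letting first $U\to0$ and then $\delta\to0$, the right side of (12) is controlled by

$$\rho_{\mu_0}^{\otimes3}\{{\bf p+k-k'}\in{\cal F}\},$$

where ${\cal F}$ is the Fermi surface. As ${\cal F}$ has no flat part, the normals at $\bf p$ and $\bf k$ are almost never parallel. The map $({\bf p,k})\mapsto{\bf p+k}$ is then a submersion almost everywhere, so its image measure is absolutely continuous. The set ${\cal F}+{\bf k'}$ has zero volume, and (a) follows.

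This makes precise the phase-space argument of Ref. [3]. A 2D band edge can concentrate the whole Cooper logarithm at one point of the zone, whereas a regular 3D band cannot.

A cruder bound holds at every $U$ if the spectral function is positive and the density of states is at most $N$. Then $0\le x\le P$. For $P<1$, the sign splittings in (9) and (10) give $\lambda_a\le\tfrac12Pm_a(P)$, which is below 1 in both channels for $P\le2/3$. Summing $\int_k|G|^2\le\min(\pi N/|\omega|,\omega^{-2})$ gives $P\le u\ln(1+3/NT)$. Hence, for every band,

$$T_C\le\frac{3}{N\,(e^{2/(3u)}-1)} .$$

In summary, at weak coupling and a given density of states, the FLEX optimum over all single-band models is singlet pairing, and a 2D band with antiferromagnetic fluctuations attains it. Its $T_C$ exceeds the magnetic scale $N^{-1}e^{-1/u}$ by the exponentially large factor $e^{(1-c)/u}$. Neither a triplet state in any band nor any state in a regular 3D band improves on the exponent of that scale.

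These are theorems about the FLEX equations. FLEX omits parquet logarithms of the same order, which alter the constants and the competition with magnetism [9]. Indeed, the exact half-filled bipartite model has no superconducting ground state [13]. The sharp results also require $u\ll1$, so they exclude power-law singularities in the density of states and do not replace computations at the intermediate couplings of Ref. [3]. The optimal bands are specified after renormalization and have unrestricted hopping range. Whether the same ranking holds in the full parquet theory remains open.
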